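\documentclass[12pt]{article}

\usepackage{mathrsfs}
\usepackage{amssymb, amsthm, amsfonts, amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Not}[Theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\vtens}{\mathbin{\bar{\otimes}}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Linf}{\mathscr{L}^{\infty}}
\newcommand{\Eq}{\widetilde{E}_q(2)}

\title{A short proof that quantum $\widetilde{E}(2)$ is a cocycle twist of quantum $SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent By a theorem of De Commer, each of the von Neumann algebraic quantum groups $\Linf(SU_q(2))$ and $\Linf(\Eq)$ is a twist of the other by a unitary 2-cocycle, so that their duals are Morita equivalent. We give a short proof, starting from the formulas for the two comultiplications. The cocycle comes from the limit of $(v\otimes v)^k\Delta_+(s)^k$, where $v$ is the bilateral shift in $\Linf(\Eq)$ and $\Delta_+(s)$ is the coproduct of the unilateral shift in $\Linf(SU_q(2))$. A geometric estimate shows that the limit exists, and all its properties are obtained without computing it.
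\end{abstract}

\emph{Keywords}: locally compact quantum group; cocycle twisting; Morita equivalence; contraction; wave operator

AMS \emph{Mathematics subject classification}: 46L67; 46L65; 20G42

\section*{Introduction}

The quantum group $SU_q(2)$ is compact, and the quantum group $\Eq$ is not. Nevertheless, De Commer proved that $\Linf(\Eq)$ arises from $\Linf(SU_q(2))$ by conjugating the comultiplication with a unitary 2-cocycle (\cite{DeC1}, Theorem 4.5). His proof has three stages. The general theory of projective representations from \cite{DeC2}, applied to the standard Podle\'{s} sphere, produces a linking quantum groupoid. Its comultiplication is then computed as a $q$-series, through a pairing with a Galois object for $U_q(su(2))$. Finally, this series is used to recognize the unknown corner as $\Eq$. The same groupoid was later described by means of orthonormal bases built from basic hypergeometric functions (\cite{DeC3},\cite{DeK}).

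In this paper we prove the theorem directly. The algebra $M=\Linf(SU_q(2))$ is a corner $pPp$ of $P=\Linf(\Eq)$, and the group-like unitary $v^*\in P$ restricts to a unilateral shift $s\in M$. The element $s$ is not group-like for the comultiplication $\Delta_+$ of $SU_q(2)$, but it is so asymptotically, and this makes
\[W=\lim_{k\rightarrow\infty}\,(v\otimes v)^k\Delta_+(s)^k\]
exist in norm. We show that $W$ intertwines the two comultiplications and satisfies a cocycle identity. The theorem then follows because $p$ is equivalent to $1$ in $P$. Apart from the definitions of the two quantum groups, the only result we quote in the proof is the Fuglede--Putnam theorem. No Haar weights, representation theory or $q$-identities are needed.

The closest earlier work is Woronowicz' study of the contraction of $SU_q(2)$ to $\Eq$ (\cite{Wor4}; see \cite{Rah} for a braided version). The corner picture, the rescaling by powers of $v$, and the idea of comparing high powers of a coproduct in $SU_q(2)$ with those of $v\otimes v$ all come from there. So does the operator $W$ itself: its adjoint is Woronowicz' partial isometry $Z$, which he builds from an explicit $q$-series and an infinite product. The closing remark of \cite{DeC1} records that $Z$ relates the comultiplications and satisfies the cocycle relation, and leaves open whether this approach leads in a straightforward way to a \emph{unitary} cocycle. Our proof shows that it does. Our contribution is the argument: the estimate in Proposition \ref{PropLim} replaces the evaluation of the limit, and Lemma \ref{LemAs} yields both the range of $W$ and the cocycle identity. This imitates the treatment of wave operators in scattering theory (Cook's method and the chain rule, \cite{RS}, section XI.3). The final passage from $W$ to a unitary is the one used in \cite{DeC1}.

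The paper is organized in four sections.

\emph{The first section} contains the definitions, and places both quantum groups on one Hilbert space.

\emph{The second section} constructs $W$, and shows that its conjugates by high powers of $v\otimes v$ tend to $1$.

\emph{The third section} establishes the intertwining property and the cocycle identity.

\emph{The fourth section} deduces the theorem. A closing remark checks that our linking quantum groupoid is the one found in \cite{DeC1}.

\qquad\emph{Conventions and notation}

Throughout, $0<q<1$. We write $\iota$ for identity maps, $\vtens$ for the von Neumann algebraic tensor product, and $\Delta^{(2)}=(\Delta\otimes\iota)\Delta=(\iota\otimes\Delta)\Delta$ for a coassociative map $\Delta$. The group von Neumann algebra of $\mathbb{Z}$, acting on $l^2(\mathbb{Z})$, is $\mathscr{L}(\mathbb{Z})$. We say that $x_j\rightarrow x$ $^*$-strongly if $x_j\rightarrow x$ and $x_j^*\rightarrow x^*$ strongly. On bounded sets, products and tensor products are continuous for both topologies. Our conventions for the comultiplications are those of \cite{DeC1}, and we cite that paper by the numbering of its arXiv version.

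\section{Cocycle twists and the two quantum groups}

\subsection{Cocycles and linking quantum groupoids}

A von Neumann algebraic quantum group (\cite{KV}) is a von Neumann algebra $M$ with a coassociative normal unital $^*$-homomorphism $\Delta:M\rightarrow M\vtens M$ which admits left and right invariant weights. An isomorphism of such objects is a $^*$-isomorphism respecting the comultiplications, so the weights will play no role.

\begin{Def}[\cite{EV}] A unitary $\Omega\in M\vtens M$ is a \emph{2-cocycle} for $(M,\Delta)$ if
\[(\Omega\otimes 1)(\Delta\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\Delta)(\Omega).\]
The \emph{twist} of $(M,\Delta)$ by $\Omega$ is $(M,\Delta_\Omega)$, where $\Delta_\Omega(x)=\Omega\Delta(x)\Omega^*$.
\end{Def}

\begin{Def}[\cite{DeC1}] A \emph{linking quantum groupoid} is a von Neumann algebra $Q$ with a projection $e$ and a coassociative normal $^*$-homomorphism $\Delta_Q:Q\rightarrow Q\vtens Q$, such that $e$ and $1-e$ have central support $1$,
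\[\Delta_Q(e)=e\otimes e,\qquad \Delta_Q(1-e)=(1-e)\otimes(1-e),\]
and the corners $eQe$ and $(1-e)Q(1-e)$ are von Neumann algebraic quantum groups under $\Delta_Q$. The duals of these two quantum groups are then called \emph{Morita equivalent}.
\end{Def}

The next lemma is standard.

\begin{Lem}\label{LemLink} Let $\Omega$ be a unitary 2-cocycle for $(M,\Delta)$, and suppose that $(M,\Delta)$ and $(M,\Delta_\Omega)$ are von Neumann algebraic quantum groups. Then $\Omega^*$ is a 2-cocycle for $(M,\Delta_\Omega)$, with twist $(M,\Delta)$, and the duals of the two quantum groups are Morita equivalent.
\end{Lem}

\begin{proof} The cocycle identity for $\Omega^*$ and $\Delta_\Omega$ is the adjoint of the one for $\Omega$ and $\Delta$. For the last claim, take $Q=M\otimes M_2(\mathbb{C})$, $e=1\otimes e_{11}$, $\Omega_1=\Omega$ and $\Omega_2=1\otimes1$. After rearranging tensor factors, put
\[\Delta_Q(x\otimes e_{ij})=\Omega_i\Delta(x)\Omega_j^*\otimes(e_{ij}\otimes e_{ij}).\]
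This is a $^*$-homomorphism because the $\Omega_i$ are unitary, and it is coassociative because they are 2-cocycles.
\end{proof}

\subsection{$SU_q(2)$ as a corner of $\Eq$}

Let $\Hs=l^2(\mathbb{Z})\otimes l^2(\mathbb{Z})$, with standard basis $\varepsilon_{i,m}$. Define a unitary $v$ and an unbounded normal operator $n$ by
\[v\,\varepsilon_{i,m}=\varepsilon_{i-1,m},\qquad n\,\varepsilon_{i,m}=q^i\varepsilon_{i,m+1}.\]
Let $p$ be the projection onto the closed span of the $\varepsilon_{i,m}$ with $i\geq0$, and put
\[P=B(l^2(\mathbb{Z}))\vtens\mathscr{L}(\mathbb{Z}),\qquad M=pPp,\qquad b=np,\qquad a=v(p-b^*b)^{1/2}.\]
The elements $a$ and $b$ generate the von Neumann algebra $M$. The quantum groups below were constructed in \cite{Wor1} and in \cite{Wor2},\cite{Wor3} respectively. For the von Neumann algebraic form given here, see the introduction of \cite{DeC3}; for the invariant weights of the second one, see \cite{Baa}.

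\begin{Def}\label{DefQG} The quantum group $\Linf(SU_q(2))$ is $(M,\Delta_+)$, where the normal unital $^*$-homomorphism $\Delta_+:M\rightarrow M\vtens M$ is determined by
\[A:=\Delta_+(a)=a\otimes a-qb^*\otimes b,\qquad B:=\Delta_+(b)=b\otimes a+a^*\otimes b.\]
The quantum group $\Linf(\Eq)$ is $(P,\Delta_0)$, where the normal unital $^*$-homomorphism $\Delta_0:P\rightarrow P\vtens P$ is determined by
\[V:=\Delta_0(v)=v\otimes v,\qquad \Delta_0(f(n))=f(N)\quad(f\textrm{ bounded Borel}).\]
Here the normal operator $N$ is the closure of $n\otimes v+v^*\otimes n$.
\end{Def}

We view $M\vtens M$ as the corner of $P\vtens P$ with unit $p\otimes p$. From now on $1$ is the identity of $\Hs$ or of a tensor power of $\Hs$, and inverses of elements of $M$ are taken in $M$.

Let $\mathscr{D}\subseteq\Hs\otimes\Hs$ be the linear span of the basis vectors. The absolute values of $n\otimes v$ and $v^*\otimes n$ are diagonal. So the finite truncations of a vector in both domains converge to it in both graph norms, and therefore $\mathscr{D}$ is a core for $N$.

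\begin{Not} For $k\geq1$ we put
\[s=v^*p\in M,\qquad S=\Delta_+(s),\qquad t_k=\prod_{j=1}^k(p-q^{2j}b^*b)^{1/2}.\]
We write $\tau(x)=vxv^*$ for $x\in P$, and also $\tau(x)=VxV^*$ for $x\in P\vtens P$.
\end{Not}

As $\prod_{j\geq1}(1-q^{2j})>0$, the $t_k$ converge in norm to an invertible element $t$ of $M$. Evaluating on basis vectors, one finds $s^*s=p$ and
\begin{equation}\label{EqRel}
(a^*)^k=s^kt_k,\qquad va^*=t_1,\qquad |b|\,a^*=q\,a^*|b|,\qquad bs^*=q^{-1}s^*b.
\end{equation}
In particular, $s$ and $b$ generate $M$. Moreover, as soon as $i+j\geq0$, we have
\begin{equation}\label{EqScale}
\tau^j(a)\,\varepsilon_{i,m}=(1-q^{2(i+j)})^{1/2}\,v\,\varepsilon_{i,m},\qquad \tau^j(b)\,\varepsilon_{i,m}=q^j\,n\,\varepsilon_{i,m}.
\end{equation}
Since $a$ and $b$ are contractions, \eqref{EqScale} and the corresponding formulas for the adjoints show that $\tau^j(a)\rightarrow v$ and $\tau^j(b)\rightarrow0$ $^*$-strongly as $j\rightarrow\infty$. Consequently
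\begin{equation}\label{EqContr}
\tau^j(A)\rightarrow V\quad{}^*\textrm{-strongly},\qquad\quad q^{-j}\tau^j(B)\,\xi\rightarrow N\xi\quad\textrm{for }\xi\in\mathscr{D}.
\end{equation}

\section{Constructing the operator $W$}

\begin{Prop}\label{PropLim} The operators $W_k=V^kS^k$ converge in norm to an element $W\in P\vtens P$, and
\begin{equation}\label{EqW}
W^*W=p\otimes p,\qquad WS=V^*W.
\end{equation}
\end{Prop}

\begin{proof} Put $D=|b|\otimes p+p\otimes|b|$. By \eqref{EqRel} we have $D(a^*\otimes a^*)=q(a^*\otimes a^*)D$, while $D$ commutes with $b\otimes b^*$. Hence
\[DA^*=(q\,a^*\otimes a^*-q\,b\otimes b^*)\,D=\big(qA^*-q(1-q)\,b\otimes b^*\big)\,D.\]
The last bracket has norm at most $\rho:=q+q(1-q)=1-(1-q)^2<1$. So
\[\|D(A^*)^k\|\leq2\rho^k.\]

Next, by \eqref{EqRel},
\[VA^*-p\otimes p=(t_1\otimes t_1-p\otimes p)-qV(b\otimes b^*).\]
On $\varepsilon_{i,m}\otimes\varepsilon_{j,l}$ with $i,j\geq0$, the diagonal operators $p\otimes p-t_1\otimes t_1$ and $|b\otimes b^*|$ have the eigenvalues
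\[1-\sqrt{(1-q^{2i+2})(1-q^{2j+2})}\qquad\textrm{and}\qquad q^{i+j}.\]
Both lie between $0$ and $q^i+q^j$, which is the eigenvalue of $D$. Thus $\|(VA^*-p\otimes p)\xi\|\leq2\|D\xi\|$ for all $\xi$, and
\[\|V^{k+1}(A^*)^{k+1}-V^k(A^*)^k\|=\|(VA^*-p\otimes p)(A^*)^k\|\leq4\rho^k.\]
Therefore $V^k(A^*)^k$ converges in norm, and so does $W_k=V^k(A^*)^k\Delta_+(t_k^{-1})$. The identities \eqref{EqW} are the limits of $W_k^*W_k=p\otimes p$ and $W_kS=V^*W_{k+1}$.
\end{proof}

\begin{Lem}\label{LemAs} We have $\tau^j(W)\rightarrow1$ $^*$-strongly as $j\rightarrow\infty$.
\end{Lem}

\begin{proof} By \eqref{EqContr}, the positive contractions $\tau^j(AA^*)$ tend strongly to $1$, and hence so do their square roots $\tau^j(|A^*|)$. Since $A^*=S|A^*|$ by \eqref{EqRel}, we get
\[\tau^j(S)=\tau^j(A^*)+\tau^j(S)\big(1-\tau^j(|A^*|)\big)\rightarrow V^*\qquad\textrm{strongly}.\]
So $\tau^j(W_k)=V^k\tau^j(S)^k\rightarrow1$ strongly for each fixed $k$. As $\tau^j$ is isometric and $W_k\rightarrow W$ in norm, $\tau^j(W)\rightarrow1$ strongly. Finally, if contractions $x_j$ tend strongly to $1$, then so do their adjoints, because $\|x_j^*\xi-\xi\|^2\leq2\|\xi\|^2-2\,\mathrm{Re}\langle\xi,x_j\xi\rangle$.
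\end{proof}

\section{The intertwining and cocycle identities}

We use the Fuglede--Putnam theorem (\cite{Fug},\cite{Put}) in the following form. If $N_1$ and $N_2$ are normal operators, possibly unbounded, and $T$ is a bounded operator with $TN_1\subseteq N_2T$, then $Tf(N_1)=f(N_2)T$ for all bounded Borel functions $f$ on $\mathbb{C}$.

\begin{Prop}\label{PropInt} We have $WW^*=\Delta_0(p)$, and $W\Delta_+(x)W^*=\Delta_0(x)$ for all $x\in M$.
\end{Prop}

\begin{proof} The last relation in \eqref{EqRel} gives
\[BW_k^*=q^{-k}(S^*)^kBV^{-k}=W_k^*\,q^{-k}\tau^k(B).\]
Apply this to $\xi\in\mathscr{D}$ and let $k\rightarrow\infty$. By \eqref{EqContr} we obtain $BW^*\xi=W^*N\xi$. As $\mathscr{D}$ is a core for $N$, this means $W^*N\subseteq BW^*$. By the Fuglede--Putnam theorem and after taking adjoints, $f(N)W=Wf(B)$ for all bounded Borel $f$. Since $W=W(p\otimes p)$, we can rewrite this as
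\begin{equation}\label{EqFP}
\Delta_0(f(n))\,W=W\Delta_+(f(n)p).
\end{equation}

Now $p_k:=s^k(s^*)^k=v^{-k}pv^k$ is the spectral projection of $n$ for the disc $|z|\leq q^k$. So \eqref{EqW} and \eqref{EqFP} give
\[V^{-k}WW^*V^k=W\Delta_+(p_k)W^*=\Delta_0(p_k)WW^*=V^{-k}\Delta_0(p)V^kWW^*.\]
In other words, $WW^*=\Delta_0(p)\,\tau^k(WW^*)$ for all $k\geq1$. Letting $k\rightarrow\infty$, Lemma \ref{LemAs} shows that $WW^*=\Delta_0(p)$.

Finally, since $W^*W=p\otimes p$, the map $x\mapsto W\Delta_+(x)W^*$ is a normal $^*$-homomorphism on $M$. It sends $s$ to $V^*WW^*=\Delta_0(s)$ by \eqref{EqW}, and $b$ to $\Delta_0(b)WW^*=\Delta_0(b)$ by \eqref{EqFP}. Hence it coincides with $\Delta_0$ on $M$.
\end{proof}

It follows that $W\Delta_+(x)=\Delta_0(x)W$ for $x\in M$. By normality, we then have for all $y\in M\vtens M$ that
\begin{equation}\label{EqLeg}
\begin{aligned}
(W\otimes1)(\Delta_+\otimes\iota)(y)&=(\Delta_0\otimes\iota)(y)(W\otimes1),\\
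(1\otimes W)(\iota\otimes\Delta_+)(y)&=(\iota\otimes\Delta_0)(y)(1\otimes W).
\end{aligned}
\end{equation}

\begin{Prop}\label{PropCoc} We have $(\Delta_0\otimes\iota)(W)(W\otimes1)=(\iota\otimes\Delta_0)(W)(1\otimes W)$.
\end{Prop}

\begin{proof} Consider the contractions $R_k=(v\otimes v\otimes v)^k\Delta_+^{(2)}(s^k)$. By \eqref{EqLeg} with $y=S^k$,
\[(\Delta_0\otimes\iota)(W_k)(W\otimes1)=(v\otimes v\otimes v)^k(W\otimes1)\Delta_+^{(2)}(s^k)=(\tau^k(W)\otimes1)R_k,\]
and likewise
\[(\iota\otimes\Delta_0)(W_k)(1\otimes W)=(1\otimes\tau^k(W))R_k.\]
The left hand sides converge in norm to the two operators in the statement. The difference of the right hand sides tends weakly to $0$, because its adjoint
\[R_k^*\big(\tau^k(W)^*\otimes1-1\otimes\tau^k(W)^*\big)\]
tends strongly to $0$ by Lemma \ref{LemAs}.
\end{proof}

\section{Twisting $SU_q(2)$ into $\Eq$}

\begin{Theorem}\label{TheoMain} There is a unitary 2-cocycle $\Omega$ for $\Linf(SU_q(2))$ whose twist is isomorphic to $\Linf(\Eq)$. Conversely, $\Linf(SU_q(2))$ is isomorphic to a unitary 2-cocycle twist of $\Linf(\Eq)$, and the duals of $SU_q(2)$ and $\Eq$ are Morita equivalent.
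\end{Theorem}

\begin{proof} A bijection from $\{0,1,2,\ldots\}$ onto $\mathbb{Z}$, applied to the first index of $\varepsilon_{i,m}$, gives an element $u\in P$ with $u^*u=p$ and $uu^*=1$. Then $x\mapsto uxu^*$ is a $^*$-isomorphism $M\rightarrow P$. Put
\[\Omega=(u^*\otimes u^*)\,\Delta_0(u)\,W\in M\vtens M.\]
By \eqref{EqW} and Proposition \ref{PropInt},
\[\Omega^*\Omega=W^*\Delta_0(p)W=p\otimes p,\qquad\Omega\Omega^*=(u^*\otimes u^*)\Delta_0(upu^*)(u\otimes u)=p\otimes p,\]
so $\Omega$ is a unitary of $M\vtens M$. By the same proposition,
\[\Omega\Delta_+(x)\Omega^*=(u^*\otimes u^*)\,\Delta_0(uxu^*)\,(u\otimes u),\qquad x\in M.\]
Thus $x\mapsto uxu^*$ carries $\Omega\Delta_+(\,\cdot\,)\Omega^*$ to $\Delta_0$.

It remains to check the cocycle identity. Using \eqref{EqLeg} with $y=\Omega$, and then $(u\otimes1)\Omega=(1\otimes u^*)\Delta_0(u)W$, we find
\begin{align*}
(\Omega\otimes p)(\Delta_+\otimes\iota)(\Omega)&=(u^*\otimes u^*\otimes1)\,(\Delta_0\otimes\iota)\big((u\otimes1)\Omega\big)\,(W\otimes1)\\
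&=(u^*\otimes u^*\otimes u^*)\,\Delta_0^{(2)}(u)\,(\Delta_0\otimes\iota)(W)\,(W\otimes1).
\end{align*}
Symmetrically,
\[(p\otimes\Omega)(\iota\otimes\Delta_+)(\Omega)=(u^*\otimes u^*\otimes u^*)\,\Delta_0^{(2)}(u)\,(\iota\otimes\Delta_0)(W)\,(1\otimes W).\]
These agree by Proposition \ref{PropCoc}. This proves the first assertion, and the other two follow from Lemma \ref{LemLink}.
\end{proof}

\emph{Remark:} We compare the result with the construction in \cite{DeC1}; nothing above depends on this comparison. Identify the upper right corner of the groupoid in Lemma \ref{LemLink} with $Pp$, by left multiplication with $u$. Its comultiplication then becomes
\[\Delta_{0+}(x)=\Delta_0(x)W,\qquad x\in Pp,\]
which does not involve $u$. For $r\in\mathbb{Z}$ we get
\[\Delta_{0+}(v^rt)=V^rW\Delta_+(t)=V^r\lim_{k\rightarrow\infty}V^k(A^*)^k.\]
The two summands of $A^*=a^*\otimes a^*-qb\otimes b^*$ commute up to the factor $q^2$, so $(A^*)^k$ can be expanded by the $q$-binomial theorem. The coefficients are uniformly bounded, and $\|qb\otimes b^*\|=q<1$, so the limit may be taken termwise. With $(q^2;q^2)_m=\prod_{j=1}^m(1-q^{2j})$, the outcome is
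\[\Delta_{0+}(v^rt)=(v^r\otimes v^r)\sum_{m=0}^{\infty}(q^2;q^2)_m^{-1}\;v^mtb^m\otimes v^mt(-qb^*)^m.\]
This is the formula of \cite{DeC1}, Theorem 3.13, where $t$ is called $L_{0+}$. The elements $v^rt$ generate $Pp$ as a $\sigma$-weakly closed right $M$-module. Hence our linking quantum groupoid is the one which is attached there to the standard Podle\'{s} sphere. In particular $W^*=\Delta_{0+}(p)^*$ is Woronowicz' operator $Z$, in the form given in the closing remark of \cite{DeC1}.

\end{document}
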